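\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent{\it Proof}\,: }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title{\bf A Short Proof of the Strong Unique Continuation Property
for Stochastic Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short, self-contained proof of the theorem of Liao and L\"u
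on strong unique continuation for stochastic parabolic equations. A
suitable choice of measure reduces the Carleman estimate to one It\^o
identity and one Rellich identity. The estimate is set in a double
cone, so that no three cylinder inequality is needed. Lipschitz
continuity of the leading coefficients suffices.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. 60H15, 35B60.

\medskip

\noindent{\bf Key Words}. stochastic parabolic equations, strong
unique continuation, Carleman estimate, Rellich identity.

\section{Introduction}

Fix $T>0$ and a connected open set $G\subset\R^n$, $n\ge1$, and put
$Q=(0,T)\times G$. Let $A=(a^{jk})_{1\le j,k\le n}$ be a nonrandom,
locally Lipschitz function on $[0,T]\times G$ whose values are
symmetric positive definite matrices. We write $Lu=\dv(A\nabla u)$.

Let $W$ be a real standard Brownian motion on a complete filtered
probability space $(\Omega,\mathcal F,\F,\mathbb P)$. The subscript
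$\F$ on a function space restricts it to adapted processes. Thus the
elements of $L^2_\F(0,T;H)$ are square integrable in $(t,\omega)$, and
those of $L^\infty_\F(0,T;H)$ are bounded. The equation under study is
\begin{equation}\label{eq}
dy=(Ly+a\cdot\nabla y+by)\,dt+cy\,dW(t)\qquad\mbox{in }Q,
\end{equation}
with $a\in L^\infty_\F(0,T;L^\infty_{loc}(G;\R^n))$,
$b\in L^\infty_\F(0,T;L^\infty_{loc}(G))$ and
$c\in L^\infty_\F(0,T;W^{1,\infty}_{loc}(G))$.

\begin{definition}
A solution of \eqref{eq} is a process $y$ in
$L^2_\F(\Omega;C([0,T];L^2_{loc}(G)))\cap L^2_\F(0,T;H^1_{loc}(G))$
for which the time-integrated form of \eqref{eq} holds,
$\mathbb P$-a.s., when tested against any function in $C_0^\infty(G)$.
\end{definition}

The strong unique continuation property (SUCP) asserts that only the
zero solution has a zero of infinite order. Its study by weighted
inequalities goes back to Carleman \cite{Ca}. For deterministic
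parabolic equations with time-dependent coefficients, we refer to
\cite{EF,EV,KT,Ve}. For stochastic ones, continuation from open sets
was obtained in \cite{Zh,LY}. The SUCP was proved by Liao and L\"u
\cite{LL}, with the following notion of vanishing. Here $\cB(x_0,r)$
is the open ball with center $x_0$ and radius $r$.

\begin{definition}
Let $J\subset(0,T)$ be an open interval and $x_0\in G$. We say that
$y$ vanishes to infinite order on $J\times\{x_0\}$ if, for every
$N\in\mathbb N$,
$$
\E\int_{J\times\cB(x_0,r)}y^2\,dxdt=O(r^{2N})\qquad\mbox{as }r\to0.
$$
\end{definition}

Our purpose is to give a simpler proof of their result.

\begin{theorem}\label{main}
If a solution $y$ of \eqref{eq} vanishes to infinite order on
$(0,T)\times\{x_0\}$ for some $x_0\in G$, then $y\equiv0$ in $Q$,
$\mathbb P$-a.s.
\end{theorem}

This is \cite[Theorem 1.1]{LL}, except that $a^{jk}\in C^{1,2}$ is
assumed there. The proof in \cite{LL} consists of a pointwise weighted
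identity, a Carleman estimate and a three cylinder inequality. We also
use a Carleman estimate, but two changes remove most of the work.

First, the identity in \cite{LL} leaves a term containing
$\nabla v\,dv$, where $v$ is the weighted solution, and this term
needs an argument of its own. Its deterministic counterpart does too;
see \cite{EV,Ve} and \cite[Section 2]{BGM}. We split the conjugated
operator into a part that is exactly symmetric for a measure $m\,dx$,
a vector field, and a harmless remainder. The term in question then
never appears. Moreover, $m$ can be chosen so that the Rellich identity
for the vector field gives both positive terms of the estimate at once.

Second, \cite{LL} localizes in time by a special exponential cutoff and
studies the set on which the resulting error cannot be absorbed. We
multiply the weight by $\rho(t)^\lambda$, where $\rho$ is a tent
function, and work in a double cone of radius $\rho(t)$. There the new
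factor contributes only to the remainder. The theorem then follows
directly on letting $\lambda\to\infty$.

Several ingredients come from earlier work. Testing the equation with
the symmetric part of the conjugated operator is the method of Tang and
Zhang \cite{TZ}. The distance $\sigma$ below is the one used in
\cite{LL}. Convexified power weights, and their use together with a
Rellich identity, are familiar from \cite{Ho,EV,Ve}. The weight
$|x|^{-\lambda}e^{\lambda|x|^\epsilon}$ and the power $|x|^{4-n}$ that
enters $m$ both occur in the work of Banerjee, Garofalo and Manna
\cite{BGM} on the heat operator. Cutting off near curved level sets of
the weight is classical for continuation from open sets (e.g.
\cite{SS}). Our contribution is the splitting and the localization
that make these ingredients fit together in a short argument.

A different route, based on the Gaussian weights of \cite{EF}, is taken
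in \cite{LL2}. It yields continuation from a zero of infinite order at
a single time. However, it is carried out for $L=\Delta$ and smoother
$a,b,c$, and it passes through a two sphere one cylinder inequality.

Section \ref{S2} contains the two identities. The Carleman estimate is
derived from them in Section \ref{S3}, and Theorem \ref{main} is proved
in Section \ref{S4}. Section \ref{S5} collects some comments.

\section{Two weighted identities}\label{S2}

We say that a process is \emph{supported in} an open set $D\subset Q$
if it vanishes outside a nonrandom compact subset of $D$. Such
processes are extended by zero to $(0,T)\times\R^n$. We abbreviate
$L^2_\F(0,T;H^k(\R^n))$ to $\mathbb H^k$, and $\E\int$ denotes the
expectation of an integral with respect to $dxdt$. Nonrandom Lipschitz
factors obey the ordinary product rule and preserve adaptedness.

Besides elementary It\^o calculus, we use only It\^o's formula for the
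square of the $L^2$ norm \cite{KR}, in the following form. If
$u\in\mathbb H^1$ is supported in $Q$ and
$du=(f_0+\dv f_1)\,dt+h\,dW$ with $f_0,h\in\mathbb H^0$ and
$f_1\in(\mathbb H^0)^n$, then
\begin{equation}\label{L2}
\E\int\big(2uf_0-2f_1\cdot\nabla u+h^2\big)=0.
\end{equation}

Let $m>0$ and $V$ be nonrandom locally Lipschitz functions on an open
set $D\subset Q$. The operator
\begin{equation}\label{S}
Sv=m^{-1}\dv(mA\nabla v)+Vv
\end{equation}
is symmetric with respect to $m\,dx$. The first identity is It\^o's
formula for its quadratic form.

\begin{lemma}\label{ito}
Let $v,h\in\mathbb H^1$ and $f\in\mathbb H^0$ be supported in $D$, and
suppose that $dv=F\,dt+h\,dW$ with $F=Lv+f$. Then $v\in\mathbb H^2$ and
\begin{equation}\label{itoid}
2\E\int mF\,Sv=\E\int\big[(mA)_t\nabla v\cdot\nabla v-(mV)_tv^2
+mA\nabla h\cdot\nabla h-mVh^2\big].
\end{equation}
\end{lemma}

\pf Let $\partial^s$ be the difference quotient with small step $s$ in
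a coordinate direction $e_i$. By \eqref{L2} for $u=\partial^sv$,
$$
2\E\int\big[A(t,x+se_i)\nabla\partial^sv+(\partial^sA)\nabla v\big]
\cdot\nabla\partial^sv
=\E\int\big[-2f\,\partial^{-s}\partial^sv+(\partial^sh)^2\big].
$$
Since $\|\partial^{\pm s}u\|_{L^2}\le\|\nabla u\|_{L^2}$, ellipticity
and Young's inequality bound $\E\int|\nabla\partial^sv|^2$ uniformly in
$s$. Hence $v\in\mathbb H^2$ and $F\in\mathbb H^0$.

Now mollify in $x$, so that $dv_\e=F_\e\,dt+h_\e\,dW$ for each $x$.
Apply It\^o's formula to
$mA\nabla v_\e\cdot\nabla v_\e-mVv_\e^2$, which vanishes for $t$ near
$0$ and $T$. Take expectations, integrate in $x$, and use
$$
\int m\big(A\nabla v_\e\cdot\nabla F_\e-Vv_\e F_\e\big)\,dx
=-\int mF_\e\,Sv_\e\,dx.
$$
This gives \eqref{itoid} for $(v_\e,F_\e,h_\e)$. As $\e\to0$, this
triple converges to $(v,F,h)$ in
$\mathbb H^2\times\mathbb H^0\times\mathbb H^1$, and \eqref{itoid}
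follows.\epf

The second identity is Rellich's. It concerns a fixed time $t$.

\begin{lemma}\label{rel}
Let $\xi=(\xi^1,\dots,\xi^n)$ be a locally Lipschitz vector field on
$D$, and let $v\in H^2(\R^n)$ have compact support in
$\{x:(t,x)\in D\}$. Then
\begin{equation}\label{relid}
2\int mSv\;\xi\cdot\nabla v\,dx
=\int\Big[\sum_{j,k=1}^nc^{jk}v_{x_j}v_{x_k}-\dv(mV\xi)\,v^2\Big]dx,
\end{equation}
where $c^{jk}=\dv(ma^{jk}\xi)-2m\sum_{i=1}^na^{ji}\xi^k_{x_i}$.
\end{lemma}

\pf After one integration by parts, the left side is the integral of
$$
-2m\sum_{i,j,k=1}^na^{ji}\xi^k_{x_i}v_{x_j}v_{x_k}
-m\sum_{j,k=1}^na^{jk}\,\xi\cdot\nabla(v_{x_j}v_{x_k})
+mV\xi\cdot\nabla(v^2).
$$
Integrate by parts once more in the last two terms.\epf

\section{Carleman estimate in a double cone}\label{S3}

Fix a compact set $K\subset G$ and an open set $G_1$ with
$K\subset G_1\Subset G$. On $[0,T]\times\overline{G_1}$ the matrix $A$
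is Lipschitz, and its eigenvalues lie in $[s_0,s_0^{-1}]$ for some
$s_0\in(0,1]$. Let $x_0\in K$, and move the origin to $x_0$. Set
\begin{equation}\label{weights}
\sigma=|A(t,0)^{-1/2}x|,\qquad \psi=\ln\sigma-2\sqrt\sigma,\qquad
p=1-\sqrt\sigma,\qquad m=\sigma^{4-n}p^{-2}.
\end{equation}
We work where $0<\sigma\le r_0$. The radius $r_0\in(0,1/4]$ is taken so
small that this region lies in $[0,T]\times G_1$ for every choice of
$x_0\in K$. In this region $1/2\le p\le1$ and
$\nabla\psi=p\,\nabla\sigma/\sigma$. Since $\sigma^2$ is a positive
definite quadratic form in $x$ with Lipschitz coefficients in $t$, we
also have, almost everywhere,
\begin{equation}\label{bounds}
|\psi_t|+|(\ln m)_t|
+\sigma\big(|\nabla\psi|+|\nabla\psi_t|+|\nabla\ln m|\big)
+\sigma^2|\nabla^2\psi|\le C.
\end{equation}
For an interval $I=(t_0-\delta,t_0+\delta)\subset(0,T)$ and
$\lambda\ge3$, define
$$
\rho(t)=r_0\Big(1-\frac{|t-t_0|}{\delta}\Big),\qquad
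D=\{(t,x):t\in I,\ 0<\sigma<\rho(t)\},\qquad
\theta=\rho^\lambda e^{-\lambda\psi}.
$$
Thus $D$ is a double cone with its axis removed, and in $D$
\begin{equation}\label{theta}
(\rho/\sigma)^\lambda\le\theta\le(e\rho/\sigma)^\lambda.
\end{equation}

\begin{lemma}\label{carl}
There is a choice of $r_0$, depending only on $A$ and $K$, with the
following property. For each $x_0\in K$ and each $I$ as above, there is
$\lambda_0\ge3$ such that
\begin{equation}\label{carlest}
\lambda^3\,\E\int m\theta^2z^2\le2\,\E\int m\theta^2g^2
\end{equation}
whenever $\lambda\ge\lambda_0$, the processes $z\in\mathbb H^1$ and
$g\in\mathbb H^0$ are supported in $D$, and
$$
dz=(Lz+a\cdot\nabla z+bz+g)\,dt+cz\,dW.
$$
\end{lemma}

\pf Put
$$
\xi=A\nabla\psi,\qquad q=\xi\cdot\nabla\psi\ge0,\qquad
\kappa=\lambda(\lambda+n-2),\qquad \beta=2\lambda+n-4.
$$
Then $\lambda^2/2\le\kappa\le n\lambda^2$ and $\beta\ge\lambda$. Let
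$S$ be the operator \eqref{S} with $V=\kappa q$. All errors will be
measured by
$$
\cN(v)=\sigma^{-1}|\nabla v|^2+\lambda^2\sigma^{-3}v^2.
$$
Constants denoted by $C$, or implied by $O(\cdot)$, never depend on
$\lambda$, $z$ or $g$. In Step 1 they depend only on $A$ and $K$.

\step1 We show that, at each fixed time $t\in I$,
\begin{equation}\label{divxi}
\dv\xi=(n-2)q+O(\sigma^{-3/2}),
\end{equation}
and that, if $r_0$ is small, every $v$ as in Lemma \ref{rel} satisfies
\begin{equation}\label{pos}
2\int mSv\;\xi\cdot\nabla v\,dx\ge\int m\,\cN(v)\,dx.
\end{equation}

Take $A(t,0)^{-1/2}x$ as the new space variable. The scalars $\sigma$,
$m$, $q$, $\dv\xi$, $Sv$ and $\xi\cdot\nabla v$ are unchanged, while
$|\nabla v|$ changes by a factor between $s_0^{1/2}$ and $s_0^{-1/2}$.
In the new variable $\sigma=|x|$, $A-\mathrm{Id}=O(\sigma)$ and
$\nabla A=O(1)$.

Suppose first that $A\equiv\mathrm{Id}$. Then $q=p^2\sigma^{-2}$ and
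$$
\xi=\sigma^{-2}p\,x,\qquad m\xi=\sigma^{2-n}p^{-1}x,\qquad
mq\xi=\sigma^{-n}p\,x.
$$
From $\dv(\sigma^{-n}\varphi(\sigma)x)=\sigma^{1-n}\varphi'(\sigma)$
and $\sigma p'=-\frac12\sqrt\sigma$ we get
\begin{align*}
\dv\xi&=\sigma^{-2}\big[(n-2)p-\tfrac12\sqrt\sigma\,\big],\\
\dv(m\xi)&=m\sigma^{-2}\big(2p+\tfrac12\sqrt\sigma\,\big),\\
-\dv(mq\xi)&=\tfrac12mp^2\sigma^{-7/2}\ge\tfrac18m\sigma^{-7/2}.
\end{align*}
The first line gives \eqref{divxi}, because $p-p^2=O(\sqrt\sigma)$.
Next, $\xi^k_{x_j}=\sigma^{-2}p\,\delta_{jk}
-\sigma^{-4}(2p+\frac12\sqrt\sigma)x_jx_k$, and this matrix is at most
$\sigma^{-2}p\,\mathrm{Id}$. Together with the second line, this yields
$$
\sum_{j,k=1}^nc^{jk}v_{x_j}v_{x_k}
\ge\big[\dv(m\xi)-2mp\sigma^{-2}\big]|\nabla v|^2
=\tfrac12m\sigma^{-3/2}|\nabla v|^2.
$$

For general $A$, expand $q$, $\dv\xi$, $c^{jk}$ and $\dv(mq\xi)$ by the
product rule. At most one derivative of $A$ occurs in each term. By
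\eqref{bounds}, the four quantities differ from their values for
$A\equiv\mathrm{Id}$ by
$$
O(\sigma^{-1}),\qquad O(\sigma^{-1}),\qquad O(m\sigma^{-1}),\qquad
O(m\sigma^{-3}),
$$
respectively. So \eqref{divxi} still holds, and the integrand on the
right of \eqref{relid} is at least
$$
m\Big(\frac1{2\sqrt\sigma}-C\Big)\sigma^{-1}|\nabla v|^2
+\kappa m\Big(\frac1{8\sqrt\sigma}-C\Big)\sigma^{-3}v^2.
$$
Choose $r_0$ so small that both parentheses exceed $2/s_0$ for
$\sigma\le r_0$. Returning to the original variable, we obtain
\eqref{pos}.

\step2 We write down the equation for $v=\theta z$. We have
$\theta\nabla z=\nabla v+\lambda v\nabla\psi$, and therefore
$$
\theta Lz=Lv+2\lambda\,\xi\cdot\nabla v+(\lambda^2q+\lambda\dv\xi)v.
$$
Also $Lv=Sv-\kappa qv-A\nabla\ln m\cdot\nabla v$. It follows that
\begin{equation}\label{veq}
dv=F\,dt+cv\,dW,\qquad F=Sv+\beta\,\xi\cdot\nabla v+\cR+\theta g,
\end{equation}
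where
\begin{align*}
\cR={}&A\nabla\big[(4-n)\psi-\ln m\big]\cdot\nabla v
+\lambda\big[\dv\xi-(n-2)q\big]v\\
&+a\cdot(\nabla v+\lambda v\nabla\psi)+bv
+\lambda\big(\rho'/\rho-\psi_t\big)v.
\end{align*}
The first bracket equals $2\ln p-2(4-n)\sqrt\sigma$, so its gradient is
$O(\sigma^{-1/2})$. The second bracket is $O(\sigma^{-3/2})$ by
\eqref{divxi}. Since $\sigma<\rho$ in $D$, we have
$|\rho'/\rho|\le r_0/(\delta\sigma)$ there. With \eqref{bounds}, these
facts give
\begin{equation}\label{rem}
\cR^2\le C\,\cN(v).
\end{equation}

\step3 We have $F-Lv\in\mathbb H^0$ and $cv\in\mathbb H^1$, so Lemma
\ref{ito} applies with $h=cv$. In particular, $v\in\mathbb H^2$. On the
right of \eqref{itoid}, the last term is nonpositive, and
$$
|(mA)_t|\le Cm,\qquad |(mV)_t|\le C\lambda^2m\sigma^{-2},\qquad
|\nabla(cv)|^2\le C(|\nabla v|^2+v^2).
$$
Hence
\begin{equation}\label{upper}
2\E\int mF\,Sv\le C\,\E\int m\,\cN(v).
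\end{equation}
On the other hand, \eqref{veq} and Young's inequality give
$$
2F\,Sv\ge2\beta\,Sv\;\xi\cdot\nabla v-\cR^2-\theta^2g^2.
$$
Insert this in \eqref{upper}, and use \eqref{pos}, \eqref{rem} and
$\beta\ge\lambda$. The result is
$$
(\lambda-C)\,\E\int m\,\cN(v)\le\E\int m\theta^2g^2.
$$
As $\cN(v)\ge\lambda^2\theta^2z^2$, we obtain \eqref{carlest} with
$\lambda_0=\max\{3,2C\}$.\epf

\begin{remark}
Each factor of $m$ has its own role in Step 1. The power $\sigma^{4-n}$
cancels the leading parts of the coefficients of $v^2$ and of the
tangential gradient. The factor $p^{-2}$ makes both of the remaining
parts positive. These exceed the errors caused by $A-\mathrm{Id}$ by a
factor $\sigma^{-1/2}$, so no second large parameter is needed.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{S4}

We begin with a local statement. For an open set $U\subset Q$, the
phrase ``$y=0$ in $U$'' means that $\E\int_Uy^2=0$. Given a compact set
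$K\subset G$, let $s_0$ and $r_0$ be as in Lemma \ref{carl} and the
paragraph preceding it, and put $r_K=\sqrt{s_0}\,r_0/9$.

\begin{lemma}\label{loc}
Let $x_0\in K$, and let $J\subset(0,T)$ be an open interval containing
$t_0$. If a solution $y$ of \eqref{eq} vanishes to infinite order on
$J\times\{x_0\}$, then $y=0$ in a neighborhood of
$\{t_0\}\times\cB(x_0,r_K)$.
\end{lemma}

\pf Choose $I=(t_0-\delta,t_0+\delta)$ with $\overline I\subset J$. We
keep the notation of Section \ref{S3}, with $x_0=0$, and write
$\cB_r=\cB(0,r)$.

\step1 We check that $\nabla y$ also vanishes to infinite order. For
small $r$, take $\eta\in C_0^\infty(J\times\cB_{2r})$ with $\eta=1$ on
$I\times\cB_r$ and $|\eta|+|\eta_t|+r|\nabla\eta|\le C$. By \eqref{L2}
for $u=\eta y$,
$$
2\E\int\eta^2A\nabla y\cdot\nabla y
=\E\int\big[2\eta y\,(\eta a-2A\nabla\eta)\cdot\nabla y
+(2\eta\eta_t+2\eta^2b+\eta^2c^2)y^2\big].
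$$
Young's inequality now gives
$\E\int_{I\times\cB_r}|\nabla y|^2\le
Cr^{-2}\,\E\int_{J\times\cB_{2r}}y^2$. Put
$Y=m\sigma^{-4}(y^2+|\nabla y|^2)$. Since $\sigma$ is comparable to
$|x|$, summation over dyadic annuli shows that
\begin{equation}\label{finite}
\E\int_D\sigma^{-N}Y<\infty\qquad\mbox{for every }N\ge0.
\end{equation}

\step2 Let $\chi\in C^\infty(\R)$ equal $1$ on $(-\infty,1/3]$ and $0$
on $[2/3,\infty)$. For $\e>0$, define in $D$
$$
\zeta=\chi(\sigma/\rho)\,\big[1-\chi(\sigma/\e)\big].
$$
This function vanishes outside the compact set
$\{\e/3\le\sigma\le2\rho/3\}\cap D$, and it equals $1$ where
$\e<\sigma<\rho/3$. Moreover,
$|\zeta_t|+|\nabla\zeta|+|\nabla^2\zeta|\le C\sigma^{-2}$ with $C$
independent of $\e$. The process $z=\zeta y$ satisfies the hypotheses
of Lemma \ref{carl} with
$$
g=(\zeta_t-L\zeta-a\cdot\nabla\zeta)\,y-2A\nabla\zeta\cdot\nabla y.
$$
Thus $mg^2\le CY$, and $g=0$ unless $\sigma\ge\rho/3$ or
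$\sigma\le\e$.

By \eqref{theta}, we have $\theta\le9^\lambda$ where $\sigma\ge\rho/3$,
$\theta\ge9^\lambda$ where $\sigma<\rho/9$, and
$\theta\le\sigma^{-\lambda}$ throughout $D$. So, for
$\lambda\ge\lambda_0$, the estimate \eqref{carlest} implies
$$
\lambda^39^{2\lambda}\,\E\int_{D\cap\{\e<\sigma<\rho/9\}}my^2
\le C\,9^{2\lambda}\,\E\int_DY
+C\,\E\int_{D\cap\{\sigma\le\e\}}\sigma^{-2\lambda}Y,
$$
with $C$ independent of $\e$ and $\lambda$. Keep $\lambda$ fixed and
let $\e\to0$. The last term tends to $0$ by \eqref{finite}, and we are
left with
$$
\E\int_{D\cap\{\sigma<\rho/9\}}my^2\le C\lambda^{-3}\,\E\int_DY.
$$
Letting $\lambda\to\infty$, we conclude that $y=0$ in the open set
$\{t\in I,\ \sigma<\rho/9\}$. This set contains
$\{t_0\}\times\cB_{r_K}$, because $\rho(t_0)=r_0$ and
$\sigma\le|x|/\sqrt{s_0}$.\epf

The radius $r_K$ does not depend on the length of $J$, so the lemma
also propagates the vanishing.

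\medskip

\noindent{\it Proof of Theorem \ref{main}}\,: Fix $t_0\in(0,T)$, and
let $Z$ be the set of all $x\in G$ such that $y=0$ in some neighborhood
of $(t_0,x)$. The set $Z$ is open, and it contains $x_0$ by Lemma
\ref{loc}.

Suppose that points $x^{(j)}\in Z$ converge to $x\in G$, and let $K$
consist of these points and $x$. For each $j$, the solution vanishes
near $(t_0,x^{(j)})$. In particular, it vanishes to infinite order on
$J_j\times\{x^{(j)}\}$ for some open interval $J_j$ containing $t_0$.
Lemma \ref{loc} gives $\cB(x^{(j)},r_K)\subset Z$ for all $j$, and so
$x\in Z$. Thus $Z$ is closed in $G$, and $Z=G$ by connectedness.

As $t_0$ was arbitrary, $Q$ is covered by countably many open sets in
which $y=0$. Hence $\E\int_Qy^2=0$. The continuity of the paths of $y$
in $L^2_{loc}(G)$ shows that, $\mathbb P$-a.s., $y(t)=0$ for all
$t\in[0,T]$.\epf

\section{Further comments}\label{S5}

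\begin{itemize}
\item \textbf{Regularity of the coefficients.} Second derivatives of
$A$ are never needed, because $\dv\xi$ is replaced by $(n-2)q$ before
it is differentiated. The bound on $\nabla c$ serves only to apply
Lemma \ref{ito} with $h=cv$ and to estimate $\nabla h$.

\item \textbf{Quantitative estimates.} We have proved the uniqueness
theorem only. The three cylinder inequality of \cite{LL} and the
estimates at a single time in \cite{LL2} are separate quantitative
statements, which we neither use nor reprove.
\end{itemize}

\end{document}
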